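\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Def}{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\dcc}{\mathsf{D}^{\mathsf{CC}}}
\newcommand{\pdt}{\mathsf{D}_\oplus}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\fdim}{fdim}

\begin{document}
\title{\bf Fourier dimension, derivatives, and the Log-rank conjecture\\ in low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsang, Wong, Xie and Zhang proved that a Boolean function $f$ of $\F$-degree $d\ge 3$ has a parity decision tree of depth $O(2^{d^2/2}\log^{d-2}\|\hat f\|_1)$. This settles the Log-rank conjecture for XOR functions of constant degree. We give a short proof, which also lowers the factor $2^{d^2/2}$ to $2^{O(d)}$. It consists of two independent observations.
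\begin{enumerate}
\item The function $f$ depends on only $2^{O(d)}\log^{d-1}\|\hat f\|_1$ parities. This follows by counting the restrictions of $f$ to the translates of a small random subspace.
\item For any function whose derivatives each depend on at most $k$ parities, $2k$ adaptive parity queries leave a quadratic function. This follows from the dimension formula for a sum of two subspaces.
\end{enumerate}
The argument treats all $d\ge3$ at once. It uses no induction on the degree, no structure theorem for polynomials, and no field extension.
\end{abstract}

\section{Introduction}

\paragraph{The Log-rank conjecture for XOR functions.}
Lov\'asz and Saks \cite{LS88} conjectured that the deterministic communication complexity $\dcc$ of a Boolean matrix is at most polylogarithmic in its real rank. Given $f:\F^n\to\{0,1\}$, let $f\circ\oplus$ be the matrix with entries $f(x+y)$. Its rank is the number $\|\hat f\|_0$ of nonzero Fourier coefficients of $f$ \cite{BC99}, and the spectral norm satisfies $\|\hat f\|_1\le\sqrt{\|\hat f\|_0}$.

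\paragraph{Parity decision trees.}
Let $\pdt(f)$ be the least depth of a decision tree for $f$ whose queries are parities of input bits. Two players can evaluate a parity of $x+y$ by sending one bit each, so $\dcc(f\circ\oplus)\le 2\pdt(f)$. A bound on $\pdt(f)$ that is polylogarithmic in $\|\hat f\|_1$ therefore confirms the conjecture for $f\circ\oplus$. The main theorem of Tsang, Wong, Xie and Zhang \cite{TWXZ13} is such a bound for polynomials of constant degree over $\F$.

\subsection{Approach and results}

\paragraph{Result 1: low degree.}
We prove their theorem in the following form. As in \cite{TWXZ13}, $\log\|\hat f\|_1$ in asymptotic bounds stands for $\log(\|\hat f\|_1+1)$.

\begin{Thm}\label{thm:main}
Let $f:\F^n\to\{0,1\}$ have $\F$-degree $d\ge3$, and put $\lambda=\log(\|\hat f\|_1+1)$. Then
\[
\tfrac12\dcc(f\circ\oplus)\le\pdt(f)\le 6\,(30\lambda)^{d-2}=O\big(2^{d^2/2}\lambda^{d-2}\big).
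\]
For $d\le2$ we have $\pdt(f)=O(\lambda)$. Hence XOR functions of constant $\F$-degree satisfy the Log-rank conjecture.
\end{Thm}

The idea is easiest to see when $f$ has $s$ nonzero Fourier coefficients. Choose a subspace $U$ of dimension $O(\log s)$ on which the corresponding characters are distinct. The function $u\mapsto f(x+u)$ on $U$ then reveals the value at $x$ of each of these characters. But this function is a polynomial in $O(\log s)$ variables whose degree-$d$ part does not depend on $x$, so it is described by $O(\log s)^{d-1}$ bits. Thus only that many of the characters can be linearly independent, and querying a basis computes $f$.

This already proves the Log-rank conjecture in constant degree. Lemma~\ref{lem:dim} runs the same count with the spectral norm in place of $s$. To reach the exponent $d-2$, we apply the count to the derivatives of $f$, which have degree at most $d-1$. We then repeatedly query the most complicated derivative. Lemma~\ref{lem:half} shows that each round costs at most half as much as the previous one.

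\paragraph{Result 2: small spectral norm.}
For completeness we also prove the other general bound of \cite{TWXZ13}. Here the method is theirs. We only shorten the analysis, by using one potential function in place of two phases.

\begin{Thm}\label{thm:l1}
If $f:\F^n\to\{0,1\}$ has $\F$-degree $d\geq 1$, then $\pdt(f)\le 6d\|\hat f\|_1$. In particular $\dcc(f\circ\oplus)=O(\sqrt r\log r)$, where $r$ is the rank of $f\circ\oplus$.
\end{Thm}

\subsection{Related work}

The proof in \cite{TWXZ13} handles quadratics by Dickson's theorem and cubics by a lemma of Haramaty and Shpilka \cite{HS10}. Higher degrees are reached by an induction that carries polynomial rank, parity certificate complexities and tree depth together. Each inductive step contains a further iteration that halves the spectral norm. From that proof we keep the use of derivatives and the remark that a derivative at most squares the spectral norm.

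Zhang \cite{Zha26} recently proved $\pdt(f)=O(4^d\log\|\hat f\|_1)$. This is stronger than Theorem~\ref{thm:main} for $d\ge4$, and we do not recover it. His proof extends the top-degree form of $f$ to a field of rational functions and bounds a generic rank there by a theorem of Moshkovitz and Zhu \cite{MZ26}. It then finds a subspace on which the form vanishes by a Schur complement argument, descends to $\F$, and recurses on the degree. The proof below needs none of these steps.

Each of our two lemmas has an antecedent. Lemma~\ref{lem:half} is modelled on \cite[Lemma 3.7]{HS10}, which finds a large subspace on which a whole space of low-rank quadratics becomes linear. The device of restricting according to a member of largest rank, so that the other ranks halve, comes from there. What we add is that it works for derivatives of arbitrary functions, once rank is replaced by the codimension of the space of linear structures.

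In Lemma~\ref{lem:dim}, the isolation of Fourier coefficients by a random linear map is a standard technique, used for instance by Gopalan et al.\ \cite{GOS+11}. We have not seen it combined with a count of low-degree polynomials. The lemma improves the bound of $O(2^{d^3/2}\log^{d^2}\|\hat f\|_1)$ parities in \cite{TWXZ13}, and its exponent $d-1$ is optimal (Section~\ref{sec:remarks}). For bounds on the same quantity that do not involve the degree, see Sanyal \cite{San14}.

\section{Preliminaries and notation}

Logarithms are binary, and $\binom{N}{\le j}=\sum_{i\le j}\binom Ni$. We identify $\{0,1\}$ with $\F$, and $\deg f$ is the degree of the multilinear polynomial over $\F$ that represents $f$. A function on a coset $a+X$ of a subspace $X$ is regarded as a function on $\F^{\dim X}$, by choosing a basis of $X$. The \emph{Fourier dimension} $\fdim(f)$ is the least $k$ such that $f$ is a function of $k$ parities. Clearly $\pdt(f)\le\fdim(f)$.

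\paragraph{Derivatives.}
Put $\Delta_tf(x)=f(x)+f(x+t)$. These operators commute, and
\begin{equation}\label{eq:sum}
\Delta_{s+t}f(x)=\Delta_sf(x)+\Delta_tf(x+s).
\end{equation}
If $f$ has degree $d\ge1$, then all its derivatives have degree at most $d-1$. The derivative along a variable of a top-degree monomial has degree exactly $d-1$.

\paragraph{Fourier analysis.}
Let $\chi_\alpha(x)=(-1)^{\alpha\cdot x}$. We write $F=(-1)^f=\sum_\alpha\hat F(\alpha)\chi_\alpha$ and
\[
A(f)=\sum_\alpha|\hat F(\alpha)|.
\]
The notation $\hat f$ refers to $f$ as a real function with values $0$ and $1$. Since $F=1-2f$, we have $1\le A(f)\le2\|\hat f\|_1+1$. Also $\|\hat f\|_1\ge\max_x f(x)=1$ unless $f=0$. For $x\in\F^n$ and any $n\times N$ matrix $M$ over $\F$,
\begin{equation}\label{eq:subst}
F(x+Mu)=\sum_\beta\hat F(\beta)\chi_\beta(x)\,\chi_{M^T\beta}(u)\qquad(u\in\F^N).
\end{equation}

\begin{Fact}\label{fact:basic}
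\begin{enumerate}
\item[(a)] Restriction to an affine subspace increases neither $\deg f$ nor $A(f)$.
\item[(b)] $A(\Delta_tf)\le A(f)^2$ for every $t$.
\item[(c)] A nonzero polynomial of degree at most $j$ equals $1$ on at least a $2^{-j}$ fraction of $\F^n$.
\end{enumerate}
\end{Fact}
\begin{proof}
For (a), substitute affine functions for the variables and use \eqref{eq:subst}. For (b), multiply the Fourier expansions of $F(x)$ and $F(x+t)$. For (c), choose a top-degree monomial. Every assignment to the variables outside it leaves a nonzero polynomial in at most $j$ variables.
\end{proof}

\section{Linear structures and the query algorithm}

Nothing in this section depends on a bound on the degree or on the spectral norm.

\begin{Def}
The space of \emph{linear structures} of $g:\F^n\to\F$ is
\[
L(g)=\{v:\Delta_vg\text{ is constant}\}.
\]
It is a subspace by \eqref{eq:sum}. For $f:\F^n\to\F$, put $\kappa(f)=\max_t\codim L(\Delta_tf)$.
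\end{Def}

If $g$ is a function of some parities, their common kernel lies in $L(g)$. Hence
\begin{equation}\label{eq:kappa}
\kappa(f)\le\max_t\fdim(\Delta_tf).
\end{equation}
Moreover, $\kappa(f)=0$ says that all second derivatives of $f$ are constant, that is, $\deg f\le2$.

\begin{Lem}\label{lem:half}
Let $k=\kappa(f)$, and choose $t$ so that $X=L(\Delta_tf)$ has codimension $k$. Then $\kappa(f|_H)\le k/2$ for every coset $H$ of $X$.
\end{Lem}
\begin{proof}
Fix $s\in X$, and put $g=\Delta_tf$, $h=\Delta_sf$ and $W=L(h|_H)\subseteq X$. We must show that $\dim W\ge\dim X-k/2$. Write $p\sim q$ when the functions $p$ and $q$ differ by a constant.

Since $s\in L(g)$, identity \eqref{eq:sum} gives $\Delta_{s+t}f\sim g+h$. So by the definition of $k$, both
\[
Y=L(h)\qquad\text{and}\qquad Z=L(g+h)
\]
have dimension at least $n-k$. We claim that
\[
Y\cap Z\ \subseteq\ X\cap(Y+Z)\ \subseteq\ W.
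\]
The first inclusion holds because $g=h+(g+h)$. For the second, let $y+z\in X$ with $y\in Y$ and $z\in Z$. Using first \eqref{eq:sum} with $y\in L(h)$, and then $z\in L(g+h)$, we get
\[
\Delta_{y+z}h\ \sim\ \Delta_zh\ \sim\ \Delta_zg.
\]
The last function is constant on $H$, because $\Delta_v\Delta_zg=\Delta_z\Delta_vg=0$ for all $v\in X$. Thus $y+z\in W$.

The claim gives $\dim W\ge\dim(Y\cap Z)$ and $\dim W\ge\dim X+\dim(Y+Z)-n$. Adding these,
\[
2\dim W\ge\dim X+\dim Y+\dim Z-n\ge 3(n-k)-n=2\dim X-k.\qedhere
\]
\end{proof}

\subsection{The algorithm}

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
{\bf Computing $f(x)$ by parity queries}
\begin{enumerate}
\item While $\kappa(f)>0$:
\begin{enumerate}
\item Choose $t$ so that $X=L(\Delta_tf)$ has codimension $\kappa(f)$.
\item With $\kappa(f)$ queries, find the coset $H$ of $X$ that contains $x$.
\item Replace $f$ by $f|_H$.
\end{enumerate}
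\item Query $\fdim(f)$ parities that determine the remaining function, and output its value.
\end{enumerate}
\end{minipage}}
\end{center}

By Lemma~\ref{lem:half}, the loop terminates and makes at most $\kappa(f)(1+\frac12+\frac14+\cdots)$ queries. It leaves a function of degree at most $2$. Therefore
\begin{equation}\label{eq:alg}
\pdt(f)\le2\kappa(f)+\max_q\fdim(q),
\end{equation}
where $q$ ranges over the restrictions of $f$ to affine subspaces that have $\deg q\le2$.

\section{Functions of low degree}

\subsection{Counting restrictions}

\begin{Lem}\label{lem:dim}
Let $d\ge1$, and suppose that $\deg f\le d$ and $A(f)\le A$. Then
\[
\fdim(f)\le2\binom{N}{\le d-1},\qquad\text{where } N=\lceil2\log A\rceil+d.
\]
\end{Lem}
\begin{proof}
Put $\theta=2^{1-d}/A$, and let $\alpha_1,\dots,\alpha_k$ be a maximal linearly independent subset of $\{\alpha:|\hat F(\alpha)|\ge\theta\}$. If $t$ is orthogonal to every $\alpha_i$, then Parseval's identity gives
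\[
\Pr_x[\Delta_tf(x)=1]=\tfrac14\E_x\big(F(x)-F(x+t)\big)^2=\sum_{\alpha\cdot t=1}\hat F(\alpha)^2<\theta A=2^{1-d},
\]
so $\Delta_tf=0$ by Fact~\ref{fact:basic}(c). Hence $f$ is a function of $\alpha_1\cdot x,\dots,\alpha_k\cdot x$, and it remains to bound $k$.

Let $M$ be a uniformly random $n\times N$ matrix over $\F$. Let $\varepsilon_i$ be the sum of $|\hat F(\beta)|$ over all $\beta\ne\alpha_i$ with $M^T\beta=M^T\alpha_i$. Then $\E\,\varepsilon_i\le2^{-N}A\le\theta/2$, so $\varepsilon_i<\theta$ with probability at least $1/2$. Fix $M$ for which $I=\{i:\varepsilon_i<\theta\}$ has at least $k/2$ elements.

For $x\in\F^n$, consider the polynomial $p_x(u)=f(x+Mu)$ on $\F^N$. By \eqref{eq:subst}, the Fourier coefficient of $(-1)^{p_x}$ at $M^T\alpha_i$ lies within $\varepsilon_i$ of $\hat F(\alpha_i)\chi_{\alpha_i}(x)$. For $i\in I$ these two numbers therefore have the same sign. So $p_x$ determines the independent parities $\alpha_i\cdot x$ for $i\in I$, and there are at least $2^{k/2}$ different polynomials $p_x$.

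On the other hand, $p_x(u)+p_0(u)=(\Delta_xf)(Mu)$ has degree at most $d-1$ in $u$. So there are at most $2^{\binom N{\le d-1}}$ different polynomials $p_x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume $f\neq0$. Put $A=A(f)$, so that $\lambda\ge1$ and $\log A\le\lambda+1\le2\lambda$. The case $d\le2$ is contained in Lemma~\ref{lem:dim}. For $d\ge3$, put
\[
N=\lceil4\log A\rceil+d-1,\qquad B=\binom N{\le d-2}.
\]
Every derivative of $f$ has degree at most $d-1$, and $A(\Delta_tf)\le A^2$. So \eqref{eq:kappa} and Lemma~\ref{lem:dim} give $\kappa(f)\le2B$. Every $q$ in \eqref{eq:alg} has $A(q)\le A$, so the same lemma gives $\fdim(q)\le2(\lceil2\log A\rceil+3)\le2(N+1)\le2B$. Thus $\pdt(f)\le6B$.

Finally, $N\le8\lambda+d\le11\lambda(d-2)$, and so
\[
B\le\Big(\frac{eN}{d-2}\Big)^{d-2}\le(30\lambda)^{d-2}.
\]
Since $30^{d-2}\le2^{5d-10}\le6\cdot2^{d^2/2}$ for all $d$, the theorem follows.\qed

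\medskip
The bounds of \cite{TWXZ13} on certificates and on polynomial rank are included in this statement. Indeed, a leaf of the tree gives an affine subspace of codimension $m\le\pdt(f)$ on which $f$ equals a constant $c$. In affine coordinates where this subspace is $x_1=\dots=x_m=0$, every nonconstant monomial of $f$ contains one of $x_1,\dots,x_m$. Hence
\begin{equation}\label{eq:rank}
f=c+x_1f_1+\dots+x_mf_m\qquad\text{with }\deg f_i<\deg f.
\end{equation}

\section{Functions of small spectral norm}

This section is not needed for Theorem~\ref{thm:main}. The step of merging the two largest Fourier coefficients, and the estimates for it, are from \cite{TWXZ13}; see also Shpilka, Tal and Volk \cite{STV13}.

\begin{Lem}\label{lem:fold}
Every $f$ is constant on some affine subspace of codimension at most $2A(f)$.
\end{Lem}
\begin{proof}
Put $A=A(f)$. Let $a=|\hat F(\alpha_1)|$ and $b=|\hat F(\alpha_2)|$ be the largest and second largest coefficients in absolute value. Define $\Phi=(2-a)A$, so that $1\le\Phi\le2A$. If $b=0$, then $f$ is affine, and one linear constraint makes it constant. It therefore suffices to show that when $b>0$, some linear constraint lowers $\Phi$ by at least $1$.

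Put $\beta=\alpha_1+\alpha_2$, and restrict to the hyperplane $\chi_\beta=\sigma$, where $\sigma$ is the sign of $\hat F(\alpha_1)\hat F(\alpha_2)$. Primes denote quantities for the restriction. Up to sign, its coefficients are the sums $p+q$, one for each pair $\{\gamma,\gamma+\beta\}$, where $p=\hat F(\gamma)$ and $q=\sigma\hat F(\gamma+\beta)$.

The pair $\{\alpha_1,\alpha_2\}$ has $pq=ab$, so $a+b\le a'\le1$. Since $F^2=1$, the products $pq$ sum to zero over all pairs, and hence to $-ab$ over the other pairs. Each other pair has $|p|,|q|\le b$, which implies $|p+q|\le|p|+|q|+2pq/b$. Summing gives $A'\le A-2a$. Parseval's identity gives $bA\ge1-a^2$. Therefore
\[
\Phi'\le(2-a')(A-2a)\le(2-a-b)A-2a\le\Phi-(1-a^2)-2a\le\Phi-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Lemma~\ref{lem:fold} gives a representation \eqref{eq:rank} with $m\le2A(f)$. Querying $x_1,\dots,x_m$ lowers the degree whatever the answers are, and does not increase $A(f)$. After at most $d$ such rounds the function is constant, so $\pdt(f)\le2dA(f)\le6d\|\hat f\|_1$. The second assertion follows from $\|\hat f\|_1\le\sqrt r$ and the inequality $d\le\log r$ of \cite{BC99}.
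\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The exponent in Lemma~\ref{lem:dim} cannot be lowered. For $2\le d\le m+1$, consider the degree-$d$ polynomial
\[
f(y,z)=\sum_{S\subseteq[m],\ |S|\le d-1}z_S\prod_{i\in S}y_i .
\]
For each of the $2^m$ values of $y$, it is a parity of $z$. Hence $A(f)\le2^m$, and $F$ has at most $4^m$ nonzero Fourier coefficients. No nonzero translation of $z$ alone preserves $f$, so $\fdim(f)\ge\binom m{\le d-1}$. Adaptivity is thus necessary for the exponent $d-2$ in Theorem~\ref{thm:main}.

For the same reason, the matrix $f\circ\oplus$ has at least $2^{\binom m{\le d-1}}$ distinct rows. For $d\ge3$ this rules out a one-way protocol of cost $O(16^d\log\|\hat f\|_1)$, as was announced in the preprint \cite{Lov16}, which we believe was later withdrawn.

It would be interesting to know whether counting can also give the bound of \cite{Zha26}. Inequality \eqref{eq:alg} alone cannot: the derivative of the example along $y_1$ contains the same construction in degree $d-1$, so $\kappa(f)$ has order at least $m^{d-2}$ for fixed $d\ge3$.

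\end{document}
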